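\documentclass{amsbook}
\usepackage{amssymb,amsmath,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fq}{\mathfrak{q}}
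\newcommand{\Bt}{\mathbf{t}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\rs}{\mathrm{r}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\frontmatter
\title{The Radical of Semicrossed Products and Tensor Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Jacobson radical of the tensor algebra of an arbitrary separable C*-correspondence.
This includes the semicrossed product of any separable C*-algebra by any $*$-endomorphism.
The bidual of a correspondence has a largest conservative part, in a sense borrowed from ergodic theory, and the radical is the kernel of the compression to that part.

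One inclusion comes from a theorem about general operator algebras.
If an element of a separable operator algebra is not quasinilpotent, then it survives in a completely contractive representation that has no non-trivial invariant projection in the von Neumann algebra it generates.
The other inclusion rests on comparison theory for first return correspondences.

We also compute the radical for automorphic C*-dynamical systems over all spanning cones.
There it depends only on the action on ideals.
For endomorphisms this is no longer true.
\end{abstract}

\maketitle
\tableofcontents
\mainmatter

\chapter{Introduction}

A semicrossed product stores a dynamical system in a nonselfadjoint operator algebra, and much of the subject consists of reading the dynamics off the algebra.
One of the oldest problems of this kind concerns the Jacobson radical.
Arveson and Josephson \cite{ArvJos69} asked in 1969 whether their algebras are semisimple.
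For classical systems over $\bZ_+^n$ the radical was eventually described by Donsig, Katavolos and Manoussos \cite{DKM01}.
In their study of C*-envelopes, Davidson, Fuller and Kakariadis \cite[Chapter 1]{DFK17} asked for such a description for non-classical systems, and over arbitrary spanning cones.
The question that guides this paper is therefore:
\begin{quote}
which property of a noncommutative, and possibly non-invertible, dynamical system is measured by the radical of its semicrossed product?
\end{quote}
The radical is defined through algebraically irreducible modules.
These are Banach spaces, whereas covariant pairs act on Hilbert space.
So a second question has to be settled on the way:
\begin{quote}
can the elements outside the radical of an operator algebra be detected by Hilbert space representations that are irreducible in a suitable sense?
\end{quote}

We work with the tensor algebra $\T_X^+$ of a C*-correspondence $X$ over $A$, introduced by Muhly and Solel \cite{MuhSol98}.
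The semicrossed product $A\times_\al\bZ_+$ by a $*$-endomorphism $\al$, which is spanned by monomials $\Bt^na$ subject to
\begin{equation}\label{eq:cov}
a\,\Bt=\Bt\,\al(a)\quad\text{for all }a\in A,
\end{equation}
is an algebra of this form.
So are the tensor algebras of actions of $\bF_+^n$, of graphs and of topological quivers.

\subsection*{Radicals and recurrence}

Muhly \cite{Muh83} showed that a wandering open set produces a non-zero radical, and both he and Peters \cite{Pet84} gave sufficient conditions for semisimplicity.
Donsig \cite{Don93} characterized the semisimple triangular AF algebras.
His device of iterating products of the form $Z\eta Z$ underlies most of the later work, including ours.
Mastrangelo, Muhly and Solel \cite{MMS94} applied it to analytic subalgebras of groupoid C*-algebras.
The theorem of \cite{DKM01} says, in one variable, that the radical of $\mathrm{C}_0(\Omega)\times_\al\bZ_+$ consists of the elements with no constant term whose Fourier coefficients vanish at the recurrent points.
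For classical systems over $\bF_+^n$, Davidson and Katsoulis \cite{DavKat11} characterized semisimplicity.
For graphs the radical comes from the edges that lie on no cycle \cite{DavKat06,KriPow04}.
Further conditions for semisimplicity appear in the work of Katsoulis and Ramsey \cite{KatRam19}.

As far as we know, all the complete descriptions obtained so far require commutative coefficients.
The general case presents a new difficulty.
An endomorphism may send an irreducible representation to a direct integral of many others, so there are no points whose orbits one could follow.
In fact two endomorphisms can act in the same way on the ideals of $A$ and still give different radicals (Example \ref{E:ideals}).

\subsection*{Main results}

We replace topological recurrence by measurable recurrence.
Call a correspondence $E$ over a von Neumann algebra \emph{conservative} if every central projection that is invariant for $E$ is also reducing.
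For a nonsingular transformation this is incompressibility, which is equivalent to Poincar\'e recurrence.
The bidual $X^{**}$ has a largest conservative sub-correspondence, the analogue of the conservative half of the Hopf decomposition.
We prove that:
\begin{enumerate}
\item for every separable C*-correspondence $X$, the radical of $\T_X^+$ is the kernel of the compression to the conservative part of $X^{**}$ (Theorem \ref{T:main});
\item for every $*$-endomorphism $\al$ of a separable C*-algebra $A$, there is a canonical projection $e\in A^{**}$ such that $\Bt^na$ is in the radical of $A\times_\al\bZ_+$ if and only if $e\,\al(e)\cdots\al^{n-1}(e)\,a=0$, and a similar formula holds over $\bF_+^n$ (Corollary \ref{C:scp}).
\end{enumerate}
No injectivity, surjectivity, non-degeneracy or freeness is assumed.

To show that the kernel in (i) is radical, we answer the second question above for all separable operator algebras:
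\begin{enumerate}[resume]
\item an element that is not quasinilpotent survives in a completely contractive representation with no non-trivial invariant projection in the von Neumann algebra it generates (Theorem \ref{T:rep}).
\end{enumerate}
For the converse we construct seminorms satisfying an inequality of the kind used by Mathieu \cite{Mat89} to define ultraprime algebras.
Which seminorm works depends on how the first return correspondences scale the dimension.

For automorphisms the answer becomes topological again, and we can treat every cancellative abelian semigroup:
\begin{enumerate}[resume]
\item for automorphic C*-dynamical systems over spanning cones, the radical of the isometric semicrossed product is determined by the recurrent ideals of $A$ (Theorem \ref{T:cone}).
\end{enumerate}
Two parts of the question in \cite{DFK17} are not settled here.
We do not compute the radical for non-invertible actions of general cones, nor for nonselfadjoint coefficient algebras.

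\chapter{Preliminaries}

\section{The Jacobson radical}

We write $\spr$ for the spectral radius.
The radical $\Rad\A$ of a Banach algebra $\A$ is the intersection of its primitive ideals.
It consists of the elements $\xi$ with $\spr(F\xi)=0$ for all $F\in\A$; see \cite{Pal94}.
Thus it contains every ideal of quasinilpotent elements, and $\B\cap\Rad\A\subseteq\Rad\B$ for every closed subalgebra $\B$.

The next lemma is an analytic form of Donsig's device.
The seminorm in it need not be submultiplicative.

\begin{lemma}\label{L:square}
Let $p$ be a continuous seminorm on a Banach algebra $\A$, let $\xi\in\Rad\A$, and let $\ga>0$.
Suppose that
\begin{equation}\label{eq:square}
\sup_{\|\eta\|\le1}p(Z\eta Z)\ge\ga\,p(Z)^2
\end{equation}
for all $Z$ in a dense subset of the closed left ideal generated by $\xi$.
Then $p(\xi)=0$.
\end{lemma}

\begin{proof}
By continuity, \eqref{eq:square} holds on the whole left ideal.
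For $F\in\A$ put $Z(F)=(1-\xi F)^{-1}\xi$.
The function $\la\mapsto Z(F+\la\eta)$ is entire, with derivative $Z(F)\eta Z(F)$ at $0$.
Suppose that $t=p(Z(F))>0$, and choose a contraction $\eta$ with $p(Z(F)\eta Z(F))\ge\ga t^2/2$.
Cauchy's estimate gives $\la$ with $|\la|=4/(\ga t)$ and $p(Z(F+\la\eta))\ge2t$.

If $p(\xi)>0$, start at $F_0=0$ and repeat this step.
We obtain $F_k$ with
\[
p(Z(F_k))\ge2^kp(\xi)\quad\text{and}\quad\|F_{k+1}-F_k\|\le\frac{4}{\ga\,2^kp(\xi)}.
\]
Then $(F_k)$ converges, and so $(Z(F_k))$ converges, which is absurd.
\end{proof}

\section{Tensor algebras and Hardy algebras}

Let $X$ be a C*-correspondence over $A$.
We call it \emph{separable} if both $A$ and $X$ are separable.
Put $X_0=A$ and $X_n=X^{\otimes n}$.
We identify a vector in $X_n$ with its creation operator on the Fock module.
Then $\xi\eta=\xi\otimes\eta$, and $\xi^*\eta$ is the inner product when the degrees agree.
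The tensor algebra $\T_X^+$ is the closed span of the $X_n$.
Each $T\in\T_X^+$ has Fourier coefficients $T_n\in X_n$ and is the limit of its Fej\'er means.
The radical is closed and gauge invariant, so it contains $T$ if and only if it contains every $T_n$.

A \emph{W*-correspondence} $E$ over a von Neumann algebra $M$ is a self-dual Hilbert $M$-module with a normal left action of $M$; see \cite[Chapter 8]{BleLeM04} and \cite{MuhSol04}.
Its vectors have polar decompositions.
A \emph{sub-correspondence} is a weak* closed sub-bimodule, and is the range of an orthogonal projection that is a bimodule map.
The inner products of a right submodule $L$ generate a weak* closed ideal $M\,\rs(L)$.
The central projection $\rs(L)$ is the \emph{right support} of $L$.

Direct sums and tensor products of W*-correspondences are taken in the self-dual sense.
We write $E_n$ for the tensor powers of $E$, $\F(E)=\bigoplus_{n\ge0}E_n$, and $H^\infty(E)$ for the weak* closed span of the creation operators.
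For subspaces $K$ and $L$, we write $KL$ for the weak* closed span of the products.
Taking Fourier coefficients is a weak* continuous injective contraction $H^\infty(E)\to\F(E)$, and we use it to regard operators as vectors.

Now let $M=A^{**}$.
Then $X^{**}$ is a W*-correspondence over $M$, with tensor powers $X_n^{**}$.
Let $E$ be a sub-correspondence of $1_M\cdot X^{**}$, with projection $Q$.
The complement of $\F(E)$ in $\F(X^{**})$ is invariant for $\T_X^+$.
So compression gives a completely contractive homomorphism
\[
\rho_E\colon\T_X^+\to H^\infty(E),\qquad\rho_E(\xi)=Q^{\otimes n}\xi\quad\text{for }\xi\in X_n .
\]

\begin{lemma}\label{L:dense}
The image under $\rho_E$ of the unit ball of $\T_X^+$ is weak* dense in the unit ball of $H^\infty(E)$.
\end{lemma}

\begin{proof}
By taking Fej\'er means, it suffices to approximate a finite sum $\eta=\sum\eta_n$ with $\eta_n\in E_n$ and $\|\eta\|\le1$.
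The inclusions $V\colon E_n\subseteq X_n^{**}\subseteq(\T_X^+)^{**}$ come from a normal isometric representation of $E$.
A strictly contractive normal representation of $E$ extends to a weak* continuous contractive representation of $H^\infty(E)$ \cite{MuhSol04}.
Hence $\|\sum r^nV(\eta_n)\|\le1$ for $r<1$, and so $\|\sum V(\eta_n)\|\le1$.
By Goldstine's theorem, $\sum V(\eta_n)$ is a weak* limit of contractions $T^{(i)}\in\T_X^+$.
Their Fourier coefficients converge weak* to those of $\eta$, and therefore $\rho_E(T^{(i)})\to\eta$ weak*.
\end{proof}

\section{Conservative correspondences}

\begin{definition}
A W*-correspondence $E$ over $M$ with unital left action is \emph{conservative} if, for every central projection $z\in M$,
\[
z^\perp Ez=0\quad\text{implies}\quad zEz^\perp=0 .
\]
\end{definition}

The weak* closed span of a family of conservative sub-correspondences is again conservative.
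Hence $X^{**}$ has a largest one, which we call its \emph{conservative part}.

\begin{example}
For a directed graph, $M$ is the algebra of bounded functions on the vertices.
A set of edges is conservative when every set of vertices that cannot be left along these edges cannot be entered along them either.
So the conservative part is spanned by the edges that lie on a cycle.
\end{example}

\begin{lemma}\label{L:return}
Let $E$ be a conservative W*-correspondence over $M$.
\begin{enumerate}
\item For a projection $g\in M$, the central projection $h(g)=\bigvee_{t\ge0}\rs(gE_t)$ dominates $g$ and commutes with $E$.
\item If $0\ne\zeta\in E_n$, then $\zeta\eta\zeta\ne0$ for some $t\ge0$ and $\eta\in E_t$.
\item $E_m$ is conservative for every $m\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $h=h(g)$.
Since $\rs(\rs(gE_t)E)=\rs(gE_{t+1})$, we have $hEh^\perp=0$.
Hence $h^\perp Eh=0$ as well.

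(ii) Let $g$ be the support of $\zeta^*\zeta$.
Then $\zeta=\zeta h(g)=h(g)\zeta$, so $\rs(gE_t)\zeta\ne0$ for some $t$.
Thus $\eta\zeta\neq0$ for some $\eta\in gE_t$, and then $\zeta\eta\zeta\ne0$.

(iii) Suppose that $z^\perp E_mz=0$ and $0\ne\zeta\in zE_mz^\perp$.
Iterating (ii) gives a non-zero product of homogeneous vectors in which $\zeta$ occurs at least $m+1$ times.
Two of these occurrences are separated by a factor $\eta$ whose degree is a multiple of $m$.
But then $z^\perp\eta z=0$ and $\zeta\eta\zeta=0$, a contradiction.
\end{proof}

\chapter{Representations without invariant projections}

\section{Minimal norms}

This chapter concerns arbitrary operator algebras.
Its goal is the following theorem.

\begin{theorem}\label{T:rep}
Let $\A$ be a separable operator algebra, and let $T\in\A$ satisfy $\spr(T)>0$.
Then there is a completely contractive representation $\pi$ of $\A$ with $\pi(T)\ne0$ such that $0$ and $I$ are the only $\pi(\A)$-invariant projections in the von Neumann algebra generated by $\pi(\A)$.
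\end{theorem}

We may assume that $\A$ is unital and that $\spr(T)=1$.
Let $\O$ be the tensor product of countably many copies of the Cuntz algebra $\O_2$, and regard $\A$ as a subalgebra of $\A\otimes_{\min}\O$.
Call an element \emph{local} if it involves only finitely many of the copies.
Given finitely many local elements, there are isometries $s_0,s_1,\ldots$ in $\O$ with orthogonal ranges such that the $s_j$ and $s_j^*$ commute with these elements.
We call such isometries \emph{fresh}.

Consider the seminorms $\|\si(\cdot)\|$, where $\si$ is a unital completely contractive representation of $\A\otimes_{\min}\O$ with $\|\si(T^k)\|\ge1$ for all $k$.
An ultraproduct realizes the infimum of any decreasing net of them.
So Zorn's lemma provides a minimal one.
Fix the corresponding $\si$, let $\B\subseteq\B(H)$ be the closure of its range, and drop $\si$ from the notation.
Minimal spectral seminorms on Banach algebras are considered in \cite{Pal94}, and the renorming below is a matricial version of that of Rota and Strang \cite{RotStr60}.

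\begin{lemma}\label{L:minimal}
For every $Z\in\B$ we have $\sup\{\|ZbZ\|:b\in\B,\ \|b\|\le1\}=\|Z\|^2$.
Consequently, if $\|Z\|=1$ and $n\ge1$, there are contractions $b_0,\dots,b_{n-1}\in\B$ with $\|b_{n-1}Z\cdots b_0Z\|>1/2$.
\end{lemma}

\begin{proof}
Suppose that the first statement fails.
After approximating and rescaling, there are a local $Z$ and $\kappa<1$ with $\|Z\|>1$ and $\|ZbZ\|\le\kappa\|b\|$ for all $b\in\B$.
Put $Z_n=I_n\otimes Z$.
Conjugating by a row of fresh isometries shows that $\|Z_ndZ_n\|\le\kappa\|d\|$ for all $d\in M_n(\B)$.

Let $\U$ be the set of rectangular matrices
\[
a+bZ_n(I-dZ_n)^{-1}c,\quad\text{where }n\ge1\text{ and }
\begin{bmatrix}a&b\\c&d\end{bmatrix}\text{ is a contraction over }\B .
\]
Since $\|(dZ_n)^2\|\le\kappa$, the inverses exist and $\U$ is bounded, say by $K$.
The set $\U$ contains $Z$ and all contractions, and is closed under direct sums.
It is also closed under products, since the product of two of its elements is obtained from the contraction
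\[
\begin{bmatrix}a_1&b_1&0\\c_1&d_1&0\\0&0&I\end{bmatrix}
\begin{bmatrix}a_2&0&b_2\\0&I&0\\c_2&0&d_2\end{bmatrix}.
\]
Hence the Minkowski functionals $\|\cdot\|'$ of $\U$ are submultiplicative and satisfy Ruan's axioms, and $K^{-1}\|\cdot\|\le\|\cdot\|'\le\|\cdot\|$.
In particular $\|1\|'=1$.
By the Blecher--Ruan--Sinclair theorem \cite{BRS90}, they are the matrix norms of a unital representation on a Hilbert space.
Equivalent algebra norms give the same spectral radius, so $\|T^k\|'\ge1$ for all $k$.
Since $\|Z\|'\le1<\|Z\|$, this contradicts minimality.

For the second statement, apply the first to $Z$, then to $ZbZ$, and so on, and discard the surplus factors.
\end{proof}

\section{Construction of the representation}

Let $\C$ be the norm closure of $\{Z^*Z+\la I:Z\in\B,\ \la\in\mathbb{R}\}$.
It is a convex cone, because $Z^*Z+Y^*Y=(s_0Z+s_1Y)^*(s_0Z+s_1Y)$.
It contains $\re b$ for $b\in\B$, as one sees by differentiating $(I+tb)^*(I+tb)$ at $t=0$.
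For $x\in\C$, let $m(x)$ be the maximum of the spectrum of $x$.
A \emph{slice} is a set of states on $\mathrm{C}^*(\B)$ of the form
\[
S(x,\ep)=\{\om:\om(x)\ge m(x)-\ep\},\quad\text{where }x\in\C\text{ and }\ep>0.
\]
Slices are non-empty and weak* compact.
Every slice contains one of the form $S(Z^*Z,\ep)$, with $Z$ local, $\|Z\|=1$ and $\ep<1$.

\begin{lemma}\label{L:slice}
Let $c\in\B$ be a local contraction and let $\de>0$.
Every slice contains a slice $S'$ for which there is a contraction $b\in\B$ with
\[
\re\om(bc)\ge\om(c^*c)^{1/2}-2\de\quad\text{for all }\om\in S'.
\]
\end{lemma}

\begin{proof}
Let $S(x,\ep_0)$ be the given slice.
The convex function $t\mapsto m(x+tc^*c)$ is differentiable at some $t\in(0,\ep_0/2)$.
All the states that maximize $x+tc^*c$ take the same value on $c^*c$, namely the derivative.
By compactness, $\om(c^*c)^{1/2}$ varies by at most $\de$ on a sufficiently thin slice for $x+tc^*c$, and such a slice lies in $S(x,\ep_0)$.
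So we may assume that the given slice is $S=S(Z^*Z,\ep)$ as above, and that
\[
\kappa\le\om(c^*c)^{1/2}\le\kappa+\de\quad\text{for all }\om\in S,
\]
for some $\kappa\ge0$.
If $\kappa=0$, take $b=0$.
Assume from now on that $\kappa>0$, and put $\Delta=(I-Z^*Z)^{1/2}$.

\smallskip
\noindent\textbf{\emph{Claim.}}
For every $\ga>0$ there are a unit vector $u\in H$ and a contraction $b\in\B$ with $\|\Delta u\|^2\le\ga$ and $\re\ip{bcu,u}\ge\kappa-\ga$.

\noindent\textbf{\emph{Proof of Claim.}}
Fix $n>4/\ep$, and isometries $s_j$ that are fresh for $Z$ and $c$.
Take $b_0,\dots,b_{n-1}$ from Lemma \ref{L:minimal}, and put $Y_0=I$ and $Y_{j+1}=b_jZY_j$.
Then
\[
\sum_{j<n}Y_j^*\Delta^2Y_j\le\sum_{j<n}(Y_j^*Y_j-Y_{j+1}^*Y_{j+1})\le I
\quad\text{and}\quad
\sum_{j<n}Y_j^*Y_j\ge nY_n^*Y_n .
\]
Normalizing $\sum_{j<n}s_jY_j$, we obtain $Y\in\B$ with $\|Y\|=1$ and $\|\Delta Y\|^2\le4/n$.
If $v$ nearly norms $Y$, then the state given by $Yv/\|Yv\|$ lies in $S$.
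Therefore $\kappa':=\|cY\|\ge\kappa$.

Now apply Lemma \ref{L:minimal} to $cY/\kappa'$.
It gives contractions $a_j\in\B$ and vectors $v_0,\dots,v_n$ with
\[
\kappa'v_{j+1}=a_jcYv_j\quad\text{and}\quad 1/2\le\|v_j\|\le1 .
\]
Put $u_j=Yv_j$ for $j<n$.
Then $\kappa/2\le\|u_j\|\le1$ and $\|\Delta u_j\|^2\le4/n$.
Set
\[
u=\sum_{j<n}s_ju_j\quad\text{and}\quad b=\sum_{j<n-1}s_{j+1}Ya_js_j^* .
\]
Then $b$ is a contraction, $bcu=\kappa'(u-s_0u_0)$, $\|\Delta u\|^2\le4$ and $\|u\|^2\ge n\kappa^2/4$.
For large $n$, the vector $u/\|u\|$ proves the claim.
\smallskip

Put $t=\ep/4$, and apply the claim with $\ga\le\min\{\ep/4,\,t\de/3\}$.
Let $S'=S(Z^*Z+t\re(bc),\ga)$.
Testing on $u$ shows that every $\om\in S'$ satisfies
\[
\om(Z^*Z)+t\re\om(bc)\ge1+t\kappa-3\ga .
\]
Since $\re\om(bc)\le1$, we get $\om\in S$.
Since $\om(Z^*Z)\le1$, we get $\re\om(bc)\ge\kappa-\de$.
Together these give the required inequality.
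\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rep}]
Start with a slice for $T^*T$ on which $\om(T^*T)>0$.
Apply Lemma \ref{L:slice} successively to all pairs $(c,1/k)$, where $c$ runs through a countable set of local elements that is dense in the unit ball of $\B$.
Let $\om$ lie in the intersection of the resulting slices, and let $u$ be its GNS vector.
Let $\pi$ be the representation of $\B$ on $K=[\B u]$.
Then $\pi(T)u\ne0$, and
\[
\sup\{\re\ip{\pi(b)v,u}:b\in\B,\ \|b\|\le1\}=\|v\|
\]
for a dense set of vectors $v\in K$, and hence for all of them.
So every non-zero closed invariant subspace contains $u$, and equals $K$.

The C*-algebra $\pi(\O)$ commutes with $\pi(\A)$, and hence with the von Neumann algebra generated by $\pi(\A)$.
A $\pi(\A)$-invariant projection in that algebra is thus invariant for $\pi(\B)$, and so it is trivial.
\end{proof}

\chapter{The radical of a tensor algebra}

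\section{The main theorem}

Throughout this chapter $M=A^{**}$, $E$ is the conservative part of $X^{**}$, $Q$ is the projection onto $E$, and $\rho=\rho_E$.

\begin{theorem}\label{T:main}
Let $X$ be a separable C*-correspondence.
Then
\[
\Rad\T_X^+=\ker\rho=\{T\in\T_X^+:Q^{\otimes n}T_n=0\text{ for all }n\ge0\},
\]
where $Q^{\otimes0}$ is the identity.
The inclusion $\Rad\T_X^+\subseteq\ker\rho$ holds without separability.
\end{theorem}

One inclusion follows quickly from the previous chapter.

\begin{proposition}\label{P:kernel}
If $X$ is separable, then $\ker\rho\subseteq\Rad\T_X^+$.
\end{proposition}

\begin{proof}
Otherwise the ideal $\ker\rho$ contains an element $T$ that is not quasinilpotent.
Let $\pi$ be the representation on $K$ given by Theorem \ref{T:rep}.
Extend $\pi|_A$ to a normal $*$-representation of $M$, and $\pi|_X$ to a weak* continuous bimodule map on $X^{**}$.
The projection $I-\pi(1_M)$ is annihilated by $\pi(\T_X^+)$, so it is invariant.
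Hence $\pi(1_M)=I$.

Let $L$ be the orthogonal complement in $X^{**}$ of the kernel of $\pi$.
It is a sub-correspondence of $1_M\cdot X^{**}$.
If $z$ is a central projection with $z^\perp Lz=0$, then $\pi(z)$ is invariant, and so it is $0$ or $I$.
Thus $zLz^\perp$ lies both in $L$ and in the kernel of $\pi$, and is zero.
So $L$ is conservative, and $L\subseteq E$.

Since $\pi$ is completely contractive, the formula $W(\xi\otimes v)=\pi(\xi)v$ defines a contractive left module map on $X\otimes_AK=X^{**}\otimes_MK$ \cite[Lemma 3.5]{MuhSol98}.
We have shown that $W=W(Q\otimes I)$.
Iterating, we find that $\pi(\xi)v$ depends only on $Q^{\otimes n}\xi\otimes v$ for $\xi\in X_n$.
Therefore $\pi(T_n)=0$ for all $n$.
This contradicts $\pi(T)\neq0$.
\end{proof}

For the reverse inclusion we must show that $\rho(\xi)=0$ when $\xi\in X_m\cap\Rad\T_X^+$.
If $m=0$, then $\xi^*\xi$ is quasinilpotent and $\xi=0$.
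If $m\ge1$, then the closed span of the spaces $X_{mk}$ is a copy of $\T_{X_m}^+$, and $\xi$ is in its radical.
By Lemma \ref{L:return}(iii), $E_m$ is contained in the conservative part of $X_m^{**}$.
So it suffices to treat $m=1$.

For the rest of the chapter we put $Y=X\cap\Rad\T_X^+$, and we \emph{assume that $QY\ne0$}.

The reflection in $Y^{**}$ is a bimodule automorphism of $X^{**}$, so it preserves the conservative part.
Hence $Q$ commutes with the projection onto $Y^{**}$, and
\[
D:=E\cap Y^{**}=QY^{**}\ne0 .
\]
For $j\ge1$, let $Y_j=X_{j-1}\otimes Y$ and $D_j=E_{j-1}D$.
Then $Y_j\subseteq\Rad\T_X^+$, $D_j\subseteq Y_j^{**}$, and $\rho(Y_j)$ is a weak* dense subspace of $D_j$.
Let $\D$ be the linear span of the $D_j$.

\begin{definition}
A seminorm $p$ on $H^\infty(E)$ is \emph{admissible} if it is weak* lower semicontinuous, is dominated by the norm, does not vanish on $\D$, and satisfies \eqref{eq:square} in $H^\infty(E)$ for all $Z\in\D$ and some fixed $\ga>0$.
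\end{definition}

\begin{lemma}\label{L:noadm}
There is no admissible seminorm.
\end{lemma}

\begin{proof}
Let $p$ be admissible.
Its kernel is weak* closed, so $p(\rho(\xi))>0$ for some $j$ and some $\xi\in Y_j$.
The polynomials in the closed left ideal generated by $\xi$ are dense in it, and $\rho$ maps them into $\D$.
By Lemma \ref{L:dense} and semicontinuity, $p\circ\rho$ satisfies \eqref{eq:square} in $\T_X^+$ for these polynomials.
This contradicts Lemma \ref{L:square}.
\end{proof}

We will reach a contradiction by constructing an admissible seminorm.

\section{Aperiodicity}

The next two lemmas prevent different Fourier coefficients from interfering with one another.
The proof of the first is the usual argument for the noncommutative Lusin theorem \cite[Section 2.7]{Ped79}.

\begin{lemma}\label{L:central}
Let $f\in M$ be a projection and let $j\ge1$.
If $w\in fD_jf$ commutes with $fMf$, then $w=0$.
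\end{lemma}

\begin{proof}
Suppose that $w\neq0$.
The element $w^*w$ is central in $fMf$.
After taking the polar decomposition and shrinking $f$, we may assume that $w^*w=f\ne0$.
Fix a normal state $\om$ with $\om(f)=1$, and put $q_0=f$ and $w_0=w$.

Suppose that $w_k=w_kq_k\in Y_j^{**}$ has norm at most $2^{-k}$.
Kaplansky's theorem in the linking algebra gives $y_k\in Y_j$ with $\|y_k\|\le2^{-k}$ and $\om(q_k|w_k-y_k|^2q_k)\le2^{-3k-4}$.
So there is a spectral projection $q_{k+1}\le q_k$ with $\om(q_k-q_{k+1})\le2^{-k-2}$ such that $w_{k+1}:=(w_k-y_k)q_{k+1}$ has norm at most $2^{-k-1}$.

Put $y=\sum y_k\in Y_j$ and $q=\bigwedge q_k$.
Then $q\ne0$ and $yq=wq$.
Hence $\rho(y)q=wq=qw$, and $\rho(y)^nq=w^nq$ has norm one for every $n$.
This is impossible, because $y$ is quasinilpotent.
\end{proof}

The second lemma is a form of Kishimoto's condition \cite{Kis81}.
We use the theorem of Christensen and Evans \cite[Theorem 2.1]{ChrEva79}: every bounded derivation from a von Neumann algebra into a W*-correspondence over it is inner.

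\begin{lemma}\label{L:kish}
Let $W\in D_j$, let $f\in M$ be a non-zero projection, and let $\ep>0$.
Then $\|qWq\|<\ep$ for some non-zero projection $q\le f$.
\end{lemma}

\begin{proof}
Otherwise we can scale $W$ so that $\inf_{0\ne q\le f}\|qWq\|=1$.
Choose non-zero projections $f_n\le f$ such that $W_n=f_nWf_n$ satisfies $\|W_n\|\to1$.
For every projection $q\le f_n$ we have $qW^*qWq\ge q$, as otherwise a spectral subprojection of $q$ would violate the infimum.
Therefore
\[
\|(f_n-q)W_nq\|^2\le\|W_n\|^2-1 .
\]
The same holds with $q$ and $f_n-q$ interchanged, so $\|[q,W_n]\|\to0$ uniformly in $q\le f_n$.
Positive contractions are norm limits of convex combinations of projections.
Hence there are $\ep_n>0$ tending to $0$ with $\|[a,W_n]\|\le\ep_n\|a\|$ for all $a\in f_nMf_n$.

The map $(a_n)\mapsto(\ep_n^{-1}[a_n,W_n])$ is a bounded derivation from $\prod f_nMf_n$ into $\prod f_nD_jf_n$.
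It is implemented by a bounded sequence $(V_n)$.
Then $W_n-\ep_nV_n$ commutes with $f_nMf_n$, and is non-zero for large $n$.
This contradicts Lemma \ref{L:central}.
\end{proof}

\section{The infinite case}

Call a non-zero projection $g\in M$ \emph{$E$-infinite} if there are $S_1,S_2\in gH^\infty(E)g$ with $S_i^*S_j=\de_{ij}g$.
Taking products, we then obtain infinitely many such elements.

\begin{proposition}\label{P:infinite}
Suppose that $e\le\rs(D)$ is a non-zero projection, and that each of its non-zero subprojections dominates an $E$-infinite projection.
Then there is an admissible seminorm.
\end{proposition}

\begin{proof}
Let $p(Z)=\|\sum_jeZ_j^*Z_je\|^{1/2}$.
This seminorm is weak* lower semicontinuous, is dominated by the norm, and is non-zero on $D$.

Let $Z\in\D$ and $0<\la<\la'<p(Z)^2$.
A spectral projection gives $0\ne f\le e$ with $\sum_jfZ_j^*Z_jf\ge\la'f$.
For $i<j$ we have $Z_i^*Z_j\in D_{j-i}$.
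Applying Lemma \ref{L:kish} to these finitely many terms in turn, and then using the hypothesis, we find an $E$-infinite $g\le f$ with
\[
gZ^*Zg\ge\la g\quad\text{as operators on }\F(E).
\]

Let $h=h(g)$.
For every non-zero projection $q\le h$, some $gE_tq$ is non-zero.
So a maximality argument gives partial isometries $w_i\in gE_{t_i}$ with $\sum_iw_i^*w_i=h$.
For a finite set $I$ of indices, put
\[
\eta=\sum_{i\in I}S_iw_i\quad\text{and}\quad h_I=\sum_{i\in I}w_i^*w_i,
\]
where $S_i\in gH^\infty(E)g$ and $S_i^*S_j=\de_{ij}g$.
Then $\eta=g\eta$ and $\eta^*\eta=h_I$.
Hence $(Z\eta Z)^*(Z\eta Z)\ge\la Z^*h_IZ$, and so
\[
p(Z\eta Z)^2\ge\la\,\Big\|\sum_jgZ_j^*h_IZ_jg\Big\| .
\]
Since $h$ commutes with $E$ and dominates $g$, the supremum of the right side over $I$ is at least $\la^2$.
Thus \eqref{eq:square} holds with $\ga=1$.
\end{proof}

\section{The finite case}

Let $e\le\rs(D)$ be a non-zero projection such that $N=eMe$ has a faithful normal tracial state $\tau$.
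Let $\Z$ be the centre of $N$, and let $a\mapsto a^\natural$ be the centre-valued trace.
In this section, sub-correspondences are $N$-sub-bimodules of $e\F(E)e$, right supports are taken in $\Z$, and $z^\perp=e-z$.

\subsection*{First returns}

Let $c$ be the central support of $e$ in $M$.
The \emph{first return correspondence} is
\[
R=\bigoplus_{t\ge1}eE\big((1-c)E\big)^{t-1}e .
\]
If $w$ and $w'$ lie in different summands, then $w^*w'=0$ as operators.
So $R$ is a subspace of $eH^\infty(E)e$ with $R^*R\subseteq N$.
The same holds for $R^n$, which is a copy of the $n$-th tensor power of $R$ over $N$.
Insert $1=c+(1-c)$ between consecutive factors of $E_t$, and use that $MeM=Mc$.
This gives
\[
e\F(E)e=\bigoplus_{n\ge0}R^n .
\]
The correspondence $R$ is conservative.
Indeed, if $z^\perp Rz=0$, then $z^\perp E_tz=0$ for all $t$, and Lemma \ref{L:return}(ii) shows that $zRz^\perp=0$.

Let $R'\subseteq R$ be obtained by replacing the rightmost factor $E$ by $D$ in each summand, and put $\Lambda_n=R^{n-1}R'$.
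Then $\bigoplus_{j\ge1}eD_je=\bigoplus_{n\ge1}\Lambda_n$.
This space is non-zero, since $0\ne De=h(e)De$.
By Lemma \ref{L:central}, no non-zero vector in $\Lambda_n$ commutes with $N$.

For a projection $z\in\Z$, put
\[
K_z=\bigoplus_{k\ge0}z(Rz^\perp)^k\quad\text{and}\quad R(z)=K_zRz .
\]
Then $R(z)$ is the first return correspondence of $z$.
The right support of $K_z$ is $\bigvee_n\rs(zR^n)$, which commutes with $R$ by Lemma \ref{L:return}(i).
Therefore
\begin{equation}\label{eq:entry}
\rs(K_zL)=\rs(L)\quad\text{for every sub-correspondence }L\subseteq Rz .
\end{equation}

\subsection*{Dimension}

A self-dual right $N$-module $L$ is an orthogonal sum of modules $w_iN$, where the $w_i$ are partial isometries.
Its dimension is $\dim L=\sum(w_i^*w_i)^\natural$.
This is an extended positive element of $\Z$ with support $\rs(L)$.
Comparison of projections gives the following two facts.
\begin{enumerate}[label=(D\arabic*)]
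\item If $g\in N$ is a projection and $\dim L\ge kg^\natural$, then there are $S_1,\dots,S_k\in L$ with $S_i^*S_j=\de_{ij}g$.
\item If $\dim L\le e$, then $L=wN$ for a partial isometry $w$.
\end{enumerate}
For a correspondence $L$ and a vector $\zeta$, define normal positive maps on the extended positive part of $\Z$ by
\[
d_L(x)=\sum(w_i^*xw_i)^\natural\quad\text{and}\quad k_\zeta(x)=(\zeta^*x\zeta)^\natural .
\]
The map $a\mapsto\sum(w_i^*aw_i)^\natural$ is tracial, and so it factors through $\natural$.
It follows that $\dim(gL)=d_L(g^\natural)$ and $\dim(KL)=d_L(\dim K)$.

\begin{lemma}\label{L:grow}
Let $z_1\in\Z$ be a non-zero projection.
Suppose that, for every non-zero projection $z\le z_1$ in $\Z$ and every $k$, there is $n$ with $\dim R(z)^n\ge kz$.
Then there is an admissible seminorm.
\end{lemma}

\begin{proof}
Given a non-zero projection $q\le z_1$, choose $z\ne0$ and $\ep>0$ with $q^\natural\ge\ep z$, and put $g=qz$.
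For a suitable $n$ we have $\dim(gR(z)^n)\ge\ep\dim R(z)^n\ge2z$.
By (D1), $g$ is $E$-infinite.
Now apply Proposition \ref{P:infinite} to $z_1$.
\end{proof}

\subsection*{Averaging}

Put $\|\zeta\|_2=\tau(\zeta^*\zeta)^{1/2}$.
For $Z\in H^\infty(E)$ and a sub-correspondence $L$, let $Z_L$ be the projection of the vector $eZe$ onto $L$.
Then $\|Z_L\|\le\|Z\|$.

\begin{lemma}\label{L:average}
Let $Z\in\D$, let $L\subseteq\Lambda_n$ and $L'\subseteq R^m$ be sub-correspondences, and put $\zeta=Z_L$.
Then for every contraction $w\in L'$,
\[
\sup_{\|\eta\|\le1}\|(Z\eta Z)_{LL'L}\|_2^2\ge\beta:=\tau\big(k_\zeta k_wk_\zeta(e)\big).
\]
\end{lemma}

\begin{proof}
Write $eZe=\sum_aZ^{(a)}$, a finite sum with $Z^{(a)}\in\Lambda_a$.
Let $\eta=uwv$, where $u$ and $v$ are unitaries in $N$.
The vector $\zeta\eta\zeta$ lies in $LL'L\subseteq R^{2n+m}$, and its $L^2$ inner product with $(Z\eta Z)_{LL'L}$ is
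\begin{equation}\label{eq:pair}
\sum_{a+b=2n}\tau\big(\zeta^*v^*w^*\,u^*(\zeta^*Z^{(a)})u\,wvZ^{(b)}\big).
\end{equation}
If $a\ne n$, then either $\zeta^*Z^{(a)}$ or its adjoint lies in $\Lambda_{|a-n|}$.
If $a=n$, then $\zeta^*Z^{(a)}=\zeta^*\zeta$.

The unitary group of $N$ acts by conjugation on the $L^2$ completion of $e\F(E)e$.
By the Alaoglu--Birkhoff ergodic theorem, a net of convex combinations of these conjugations converges strongly to the projection onto the fixed vectors.
On each vector of $e\F(E)e$ the net is bounded, so it converges weak* to a vector that commutes with $N$.
The limit is therefore $0$ on each $\Lambda_j$, and is $\natural$ on $N$.

Averaging \eqref{eq:pair} in this way, first over $u$ and then over $v$, removes the terms with $a\ne n$ and leaves $\beta$.
The same averages of $\|\zeta\eta\zeta\|_2^2$ also converge to $\beta$.
The Cauchy--Schwarz inequality now gives $\beta\le\beta^{1/2}\sup_\eta\|(Z\eta Z)_{LL'L}\|_2$.
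\end{proof}

We call $e$ \emph{thick} if there is $\ga\in(0,1]$ such that $\dim L\ge\ga\,\rs(L)$ for every sub-correspondence $L$ of $e\F(E)e$.

\begin{proposition}\label{P:thick}
If $e$ is thick, then there is an admissible seminorm.
\end{proposition}

\begin{proof}
Suppose first that there are orthogonal projections $y_1,y_2\in\Z$ for which $z_1=\rs(y_1R)\,\rs(y_2R)$ is non-zero.
Let $z\le z_1$ be a projection in $\Z$.
By \eqref{eq:entry}, $K_zy_1Rz$ and $K_zy_2Rz$ are orthogonal sub-correspondences of $R(z)$ with right support $z$.
So $R(z)^n$ contains $2^n$ orthogonal sub-correspondences with right support $z$.
Hence $\dim R(z)^n\ge2^n\ga z$, and Lemma \ref{L:grow} applies.

If there are no such projections, then $y\mapsto\rs(yR)$ extends to a normal $*$-endomorphism $\theta$ of $\Z$, and $x\zeta=\zeta\,\theta^n(x)$ for $x\in\Z$ and $\zeta\in R^n$.
Define
\[
p(Z)^2=\sup_L\frac{\|Z_L\|_2^2}{\tau(\rs(L))},
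\]
where $L$ runs over the non-zero sub-correspondences of all the $\Lambda_n$.
This seminorm is weak* lower semicontinuous, is dominated by the norm, and is non-zero on $\D$.

Let $Z\in\D$ and $0<\la<p(Z)^2$.
Choose $L\subseteq\Lambda_n$ for which the quotient exceeds $\la$.
After cutting $L$ on the right by a projection in $\Z$, we may assume that $\zeta=Z_L$ satisfies $k_\zeta(e)\ge\la\,\rs(L)$.
By Lemma \ref{L:return}(ii), $LR^mL\ne0$ for some $m$.
By (D1), (D2) and thickness, there is a partial isometry $w\in R^m$ with $k_w(e)\ge\ga\,\rs(R^m)$.
Then
\[
k_\zeta k_wk_\zeta(e)\ge\ga\la^2\,\theta^{n+m}(\rs(L))\,\theta^n(\rs(R^m))\,\rs(L)=\ga\la^2\,\rs(LR^mL).
\]
Since $LR^mL\subseteq\Lambda_{2n+m}$, Lemma \ref{L:average} gives $\sup_\eta p(Z\eta Z)^2\ge\ga\la^2$.
So $p$ is admissible.
\end{proof}

\begin{proposition}\label{P:thin}
If no non-zero projection in $\Z$ is thick, then there is an admissible seminorm.
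\end{proposition}

\begin{proof}
Say that $L$ is \emph{finite} if $\dim L$ is bounded.
Suppose first that some non-zero sub-correspondence $L\subseteq R$ contains no non-zero finite one.
Then $\dim(yL)$ takes only the values $0$ and $\infty$ for each projection $y\in\Z$.
Hence the same is true of $d_L(x)$ for every $x$.
For a projection $z\le\rs(L)$ in $\Z$, the element $\dim(K_zLz)=d_L(\dim K_z)z$ has support $z$ by \eqref{eq:entry}.
So $\dim R(z)$ is infinite on $z$, and Lemma \ref{L:grow} applies.

Otherwise $R$ and $R'$ are direct sums of finite sub-correspondences, and hence so are all $R^n$ and $\Lambda_n$.
Define
\[
p(Z)^2=\sup_L\frac{\|Z_L\|_2^2}{\tau(\dim L)},
\]
where $L$ runs over the non-zero finite sub-correspondences of all the $\Lambda_n$.
For $\zeta\in L$ we have
\[
\|\zeta\|_2^2=\sum_i\tau(w_i^*\zeta\zeta^*w_i)\le\|\zeta\|^2\tau(\dim L).
\]
So $p$ is dominated by the norm.
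It is weak* lower semicontinuous and non-zero on $\D$.

Let $Z\in\D$ and $0<\la<p(Z)^2$, and choose $L\subseteq\Lambda_n$ for which the quotient exceeds $\la$.
The left and right multiplications by $\Z$ generate an abelian von Neumann algebra on $L$.
On its projections consider the normal functional
\[
\Pi\mapsto\|\Pi Z_L\|_2^2-\la\,\tau(\dim\Pi L),
\]
which is strictly positive at the identity.
Cut $L$ by the support of the positive part of this functional.
Then $L\neq0$, and $\zeta=Z_L$ satisfies $k_\zeta\ge\la\,d_L$.

\smallskip
\noindent\textbf{\emph{Claim.}}
For some $m$ there is a sub-correspondence $L'\subseteq R^m$ with $\dim L'\le e$ and $LL'L\ne0$.

\noindent\textbf{\emph{Proof of Claim.}}
By Lemma \ref{L:return}(ii), there is a finite $L_1\subseteq R^j$ with $LL_1L\ne0$.
Let $y\in\Z$ be the smallest projection with $yL=L$.
Then $z=\rs(LL_1)\,y$ is non-zero.
Since $z$ is not thick, $z\F(E)z$ has a non-zero sub-correspondence of dimension at most $\|\dim L_1\|^{-1}$.
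Projecting it to a summand, we get a non-zero $L_2\subseteq zR^kz$ with the same bound.
Put $L'=L_1L_2$, so that $\dim L'=d_{L_2}(\dim L_1)\le e$.
We have $L_2L\ne0$ because $\rs(L_2)\le y$.
Then $LL_1L_2L\ne0$ because $L_2=zL_2$ and $z\le\rs(LL_1)$.
This proves the claim.
\smallskip

By (D2), $L'=wN$ for a partial isometry $w$, and so $k_w=d_{L'}$.
Therefore
\[
k_\zeta k_wk_\zeta(e)\ge\la^2\,d_Ld_{L'}d_L(e)=\la^2\dim(LL'L).
\]
Since $LL'L$ is a non-zero finite sub-correspondence of $\Lambda_{2n+m}$, Lemma \ref{L:average} gives $\sup_\eta p(Z\eta Z)^2\ge\la^2$.
So $p$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:kernel} and Lemma \ref{L:noadm}, it remains to produce an admissible seminorm under the assumption $QY\ne0$.
If $M\rs(D)$ has a summand of type III, then all non-zero projections in that summand are properly infinite, and hence $E$-infinite.
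So Proposition \ref{P:infinite} applies.
Otherwise $M\rs(D)$ is semifinite, and we may choose $e$ as in this section.
If some non-zero projection in $\Z$ is thick, apply Proposition \ref{P:thick} to that projection.
If none is, apply Proposition \ref{P:thin}.
Separability was used only in Proposition \ref{P:kernel}.
\end{proof}

\chapter{Semicrossed products}

\section{The semicrossed product by $\bZ_+$ and the tensor algebra over $\bF_+^n$}

Let $\al_1,\dots,\al_n$ be $*$-endomorphisms of $A$, extended normally to $A^{**}$.
Their tensor algebra $\T^+(A,\al)$ is that of the correspondence $X=\bigoplus_i\Bt_iA$, where $a\Bt_i=\Bt_i\al_i(a)$.
For $n=1$ it is the semicrossed product $A\times_\al\bZ_+$ \cite{MuhSol98}.

Call a family of projections $e_i\in\al_i(A)'\cap A^{**}$ with $e_i\le\al_i(1)$ \emph{conservative} if, for every central projection $z\in A^{**}$,
\[
e_iz\le e_i\al_i(z)\text{ for all }i\quad\text{implies}\quad e_iz=e_i\al_i(z)\text{ for all }i .
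\]

\begin{corollary}\label{C:scp}
Let $A$ be separable.
There is a largest conservative family $(e_i)$.
Put $e_\emptyset=1$ and $e_{wi}=\al_i(e_w)e_i$ for $w\in\bF_+^n$.
Then $\Rad\T^+(A,\al)$ is the closed span of the monomials $\Bt_wa$ with $e_wa=0$.
In particular, for a single endomorphism,
\[
\Rad(A\times_\al\bZ_+)=\overline{\operatorname{span}}\,\{\Bt^ka:k\ge1,\ a\in A,\ e\,\al(e)\cdots\al^{k-1}(e)\,a=0\}.
\]
\end{corollary}

\begin{proof}
The conservative part of $X^{**}$ is invariant under bimodule automorphisms, so its projection commutes with the coordinate projections.
Hence it has the form $\bigoplus_i\Bt_ie_iA^{**}$ with $e_i$ as above.
A sub-correspondence of this form is conservative exactly when the family $(e_i)$ is.
Finally $\rho(\Bt_wa)=\Bt_we_wa$, and Theorem \ref{T:main} applies.
\end{proof}

\begin{corollary}
If $\al$ is a $*$-endomorphism of $A$ that preserves a faithful state, then $A\times_\al\bZ_+$ is semisimple.
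\end{corollary}

\begin{proof}
Let $\om$ be the state and let $s\in A^{**}$ be its support, so that $s\le\al(s)$.
Let $e'$ be the least projection in $\al(A)'\cap A^{**}$ that dominates $s$.
Then $e'\le\al(1)$.
If $z$ is a central projection with $e'z\le e'\al(z)$, then the difference is a projection in $\al(A)'$, lies under $e'$, and is killed by $\om$.
So it is zero.
Thus $e'$ is conservative, and $s\le\al^k(e)$ for all $k\ge0$.
If $\Bt^ka$ is in the radical, then the inclusion $\Rad\T_X^+\subseteq\ker\rho$ gives $sa=0$.
Hence $\om(aa^*)=0$ and $a=0$.
\end{proof}

The next example shows that the radical cannot be described by the dynamics on the ideals of $A$.

\begin{example}\label{E:ideals}
Let $x$ and $x'$ be positive contractions on a separable Hilbert space, both with spectrum $[0,1]$, such that $1$ is an eigenvalue of $x'$ but not of $x$.
By the Weyl--von Neumann theorem we may assume that $x-x'$ is compact, and that there are unitaries $u_n$ for which $u_nxu_n^*-x'$ is compact and tends to $0$ in norm.
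Let $B=\mathrm{C}^*(1,x)+\mathcal{K}$ and $A=\mathrm{C}[0,1]\otimes B\otimes B\otimes\cdots$, and let $s$ be the coordinate function on $[0,1]$.
Define unital injective endomorphisms by
\[
\al(f\otimes b)=f(s\otimes x)\otimes b\quad\text{and}\quad\al'(f\otimes b)=f(s\otimes x')\otimes b,
\]
where $b\in B\otimes B\otimes\cdots$ is moved one place to the right.
Conjugation by $u_n$ in the first copy of $B$ fixes every ideal of $A$, and takes $\al$ to $\al'$ in the limit.
It follows that $\al^{-1}(J)=\al'^{-1}(J)$ for every ideal $J$.

The central projections $z=\chi_{[0,r]}(s)$ satisfy $z\le\al(z)$.
So the conservative projection $e$ of $\al$ satisfies $ez=e\al(z)$ for all $r$, and hence $e(s\otimes(1-x))=0$.
Since $1-x$ has dense range, $e(s\otimes k)=0$ for every compact $k$.
Therefore $\Bt(s\otimes k)\in\Rad(A\times_\al\bZ_+)$.

Now let $k$ be the projection onto an eigenvector of $x'$ for the eigenvalue $1$.
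Evaluating at $s=1$ and at tensor powers of this vector shows that every power of $\Bt(s\otimes k)$ has norm one in $A\times_{\al'}\bZ_+$.
\end{example}

\section{The semicrossed product by a spanning cone}

Let $P$ be a spanning cone of an abelian group $G$, that is, a submonoid with $G=P-P$.
Let $P$ act on an arbitrary C*-algebra $A$ by automorphisms.
By \cite[Theorem 3.3.1]{DFK17}, the isometric semicrossed product $\fA=A\times_\al^{\mathrm{is}}P$ is the closed span in $A\rtimes_\al G$ of the monomials $U_sa$ with $s\in P$.
Here $aU_s=U_s\al_s(a)$.

\begin{definition}
A closed ideal $I$ of $A$ is \emph{recurrent along} a submonoid $F\subseteq P$ if:
\begin{enumerate}
\item $\al_s(I)=I$ for all $s\in F$;
\item for every closed ideal $J\not\subseteq I$ and every $s\in F$, there is $t\in s+F$ with $J\cap\al_t(J)\not\subseteq I$.
\end{enumerate}
For $s\in P$, let $I_s$ be the intersection of all ideals that are recurrent along some submonoid containing $s$.
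\end{definition}

The submonoids play the role of the sets of directions in \cite{DKM01}.

\begin{theorem}\label{T:cone}
Let $(A,\al,P)$ be an automorphic C*-dynamical system over a spanning cone.
Then
\[
\Rad(A\times_\al^{\mathrm{is}}P)=\overline{\operatorname{span}}\,\{U_sa:s\in P,\ a\in I_s\}.
\]
\end{theorem}

\begin{proof}
The radical is invariant under the dual action of $\widehat G$, so it is the closed span of the monomials that it contains.

Suppose that $U_sa$ lies outside a primitive ideal $\fq$.
Define closed ideals $I(t)=\{b\in A:U_tb\in\fq\}$, and put $I=I(0)$ and $F=\{t\in P:I(t)\ne A\}$.
Both $I(t)$ and $\al_u(I(t))$ are contained in $I(t+u)$ for $u\in P$.
Hence $s,0\in F$ and $a\notin I$, and $t+u\in F$ implies $t,u\in F$.
For $t\in F$, the products
\[
(U_tA)\,\fA\,I(t)\quad\text{and}\quad\al_{-t}(I(t))\,\fA\,(U_tA)
\]
lie in the prime ideal $\fq$.
It follows that $I(t)=I$ and $\al_t(I)=I$.
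If $t,t'\in F$ and $J\not\subseteq I$, then $(U_tJ)\,\fA\,(U_{t'}J)\not\subseteq\fq$.
So there is $u\in P$ with
\[
\al_{t'+u}(J)\cap J\not\subseteq I(t+u+t').
\]
Then $t+t'$ and $u$ belong to $F$.
Thus $F$ is a submonoid and $I$ is recurrent along $F$.
Therefore $a\notin I_s$.

Conversely, suppose that $U_sa\in\Rad\fA$, and that $I$ is recurrent along a submonoid $F$ containing $s$.
We show that $a\in I$.
Passing to the subalgebra spanned by the $U_tA$ with $t\in F$, we may assume that $F=P$.
For an irreducible representation $\pi$ of $A/I$ on $H$, let $\la_\pi$ be the regular representation of $A\rtimes_\al G$ on $H\otimes\ell^2(G)$, given by
\[
\la_\pi(U_tb)(v\otimes\de_g)=\pi\al_g(b)v\otimes\de_{g+t}.
\]
Put $p(Z)=\sup_\pi\|\la_\pi(Z)\|$.
By Lemma \ref{L:square}, it suffices to verify \eqref{eq:square} with $\ga=1$ for a polynomial $Z$ with $p(Z)=1$.

Fix $\ep\in(0,1)$.
For a finite set $B\subseteq G$, let $O$ be the set of $\pi$ such that $\la_\pi(Z)$ has norm greater than $1-\ep$ on $H\otimes\ell^2(B)$.
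This set is open in the spectrum of $A/I$, and we choose $B$ so that it is non-empty.
Let $B'=B-B-\operatorname{supp}Z$.
For a F{\o}lner set $K$, the function $\varphi=|K|^{-1}1_{B'+K}*1_{-K}$ equals $1$ on $B'$, and its Fourier transform has $L^1$ norm at most $1+\ep$.
Choose $r\in P$ with $r+\operatorname{supp}\varphi\subseteq P$.

Recurrence says that, for every non-empty open set $O'$ and every $r'\in P$, there are $t\in r'+P$ and $\pi\in O'$ with $\pi\al_t\in O'$.
By induction, for each $n$ there are $\pi$ and $t_1,\dots,t_n$ with $\pi\al_{t_j}\in O$ and $t_{j+1}-t_j\in r+P$.
Write $\la=\la_\pi$.
We obtain unit vectors $v_j$ supported on $B+t_j$ with $\|\la(Z)v_j\|>1-\ep$, and so
\begin{equation}\label{eq:top}
\|\la(Z^*Z)v_j-v_j\|\le(2\ep)^{1/2}.
\end{equation}

An operator in the commutant $\N$ of $\la$ is a convolution operator whose coefficient at $g$ intertwines $\pi$ and $\pi\al_g$.
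By Schur's lemma, these intertwiners form a space of dimension at most one.
The vector states of the $v_j$ on $\N$ involve only the coefficients in $B-B$, so they span a space of dimension at most $|B-B|$.
If $n$ is large in terms of $|B|$ and $\ep$, then two of these states, with indices $i<j$, are within $\ep$ in norm.
Bures' inequality \cite{Alb83,Bur69} says that
\[
\sup\{\re\ip{cv_i,v_j}:c\in\N',\ \|c\|\le1\}\ge1-\tfrac12\|(\om_{v_i}-\om_{v_j})|_{\N}\| .
\]
Apply Kaplansky's theorem to $c\la(Z)^*$ for a nearly optimal $c$, and use \eqref{eq:top}.
This gives a contraction $y\in A\rtimes_\al G$ with $\re\ip{\la(yZ)v_i,v_j}\ge1-3\ep^{1/2}$.

This number involves only the Fourier coefficients of $y$ in $t+B'$, where $t=t_j-t_i\in r+P$.
Let $\eta$ be obtained from $y$ by multiplying its coefficients by $\varphi(\cdot-t)$.
Then $\eta\in\fA$ and $\|\eta\|\le1+\ep$, and the estimate persists with $\eta$ in place of $y$.
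Using \eqref{eq:top} once more, we get
\[
p(Z\eta Z)\ge|\ip{\la(\eta Z)v_i,\la(Z^*Z)v_j}|\ge1-6\ep^{1/2}.
\]
Letting $\ep\to0$ completes the proof.
\end{proof}

\begin{corollary}
For an automorphic C*-dynamical system over a spanning cone, the following are equivalent:
\begin{enumerate}
\item $A\times_\al^{\mathrm{is}}P$ is semisimple;
\item $A\times_\al^{\mathrm{is}}P$ is semiprime;
\item for every non-zero closed ideal $J$ of $A$ and every $s\in P$, there is $t\in s+P$ with $J\cap\al_t(J)\ne0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every semisimple algebra is semiprime.
If (iii) fails for $J$ and $s$, then $U_sJ$ generates a non-zero ideal with square zero.
If (iii) holds, then the zero ideal is recurrent along $P$, and Theorem \ref{T:cone} gives (i).
\end{proof}

The proof of Theorem \ref{T:main} uses first returns, and hence the total order on $\bZ_+$.
This leaves the following question.

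\begin{question}
Is there an analogue of Theorem \ref{T:main} for the Nica-covariant semicrossed products of non-invertible systems over $\bZ_+^n$?
\end{question}

\backmatter
\end{document}
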